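\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Isomorphism of Random Phylogenetic Trees]{Isomorphism of Random Phylogenetic Trees: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ona and Flajolet obtained a complete asymptotic expansion for the probability that two random phylogenetic trees have the same shape. Their theorem is given here a short proof that needs neither complex analysis nor the enumeration of unlabeled trees. One power series is shown to be negative at the point $2/3$ and is then divided by a linear factor. The outcome is an exact convolution formula, to which Stirling's series applies term by term. The constants are enclosed in rigorous bounds, which correct two of the values originally reported.
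\end{abstract}

\maketitle

\section{Introduction}

Two naturalists classify the same $n$ species, and each records the result in a branching diagram. They may disagree widely about which species is related to which, and yet find that their drawings are alike once the names are rubbed out. How surprised should they be?

Such a diagram is a \emph{phylogenetic tree} of size~$n$: a rooted tree in which every internal node has two children, in no particular order, and whose leaves carry the labels $1,\dots,n$. What remains when the labels are erased is its \emph{shape}, and trees of the same shape are called \emph{isomorphic}. The naturalists are thus asking the following.

\begin{quote}\em
{\bf Question.} Two phylogenetic trees of size~$n$ are drawn independently and uniformly. How does the probability $p_n$ that they have the same shape behave for large~$n$?
\end{quote}

\noindent
For example, the $105$ trees of size~$5$ fall into three shapes, with $60$, $30$ and $15$ trees, so that $p_5=(60^2+30^2+15^2)/105^2=3/7$.

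The answer is the main theorem of B\'ona and Flajolet~\cite[Theorem~1]{BoFl09}:
\[
p_n\sim a\,b^{-n}n^{3/2}\left(1+\frac{c_1}{n}+\frac{c_2}{n^2}+\cdots\right),
\]
with computable constants. They reduce the problem to the coefficients of a series $1-\sqrt{D(z)}$, which they study in the complex plane. Its radius of convergence is bounded by means of the Cauchy--Schwarz inequality and Otter's growth constant for unlabeled trees~\cite{Otter48}. Pringsheim's theorem provides a singularity, and the type of all singularities on the circle of convergence is determined. A transfer theorem and the strong triangle inequality then exclude all of them but one, and singularity analysis~\cite[Ch.~VI]{FlSe09} yields the expansion. Olsson~\cite{Olsson22} follows a similar plan for labeled rooted trees. For the related task of counting unlabeled trees, Stufler~\cite{Stufler25} obtains the leading term by probabilistic means, from limit theorems for randomly stopped sums.

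In this paper, we replace the whole study of singularities by two observations on $D$ itself: \emph{it has only one negative coefficient, and $D(2/3)<0$}. Section~\ref{gf-sec} rederives the functional equation of~\cite{BoFl09}, which defines~$D$. Section~\ref{fac-sec} turns the two observations into an exact formula for~$p_n$, and then into the expansion (Theorem~\ref{main-thm}). Beyond calculus, only Stirling's series is assumed. Section~\ref{num-sec} evaluates the constants. It confirms the value $b=2.35967\cdots$ of~\cite{BoFl09}, but shows that the values $a=3.17508\cdots$ and $c_1\approx-0.626$ given there should read $a\approx3.1747$ and $c_1\approx-0.6047$. The limit laws for symmetrical nodes in~\cite{BoFl09} are separate results, which we do not discuss.

\section{Isomorphism: an Identity for Power Sums}\label{gf-sec}

\subsection{Weights of shapes}
Let $|t|$ be the number of leaves of a shape~$t$, and write the number of phylogenetic trees of shape~$t$ as $|t|!\,w(t)$. The single leaf has weight $w=1$. Suppose that the two subtrees at the root of~$t$ have shapes $s$ and~$s'$. We label $t$ by choosing the labels of~$s$, in $\binom{|t|}{|s|}$ ways, and then labeling both subtrees. Each tree arises once if $s\ne s'$ and twice if $s=s'$, so that
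\begin{equation}\label{wrec}
w(t)=w(s)w(s')\quad\text{if } s\ne s',\qquad\qquad
w(t)=\tfrac12\,w(s)^2\quad\text{if } s=s'.
\end{equation}
In particular, $0<w(t)\le1$. In our example of size~$5$, the weights are $\frac12,\frac14,\frac18$.

\subsection{A family of generating functions}
For $k\ge1$, consider the formal series
\[
S_k(z):=\sum_t w(t)^k z^{|t|},
\]
where $t$ runs over all shapes. A uniform tree of size~$n$ has shape~$t$ with probability proportional to~$w(t)$. Hence, with $[z^n]$ denoting the coefficient of~$z^n$,
\begin{equation}\label{pn}
p_n=\frac{[z^n]S_2(z)}{\bigl([z^n]S_1(z)\bigr)^2}.
\end{equation}
The following is the equation of~\cite[Lemma~1]{BoFl09}, a weighted form of Otter's.

\begin{lemma}\label{eq-lem}
For every $k\ge1$, one has
\[
\bigl(1-S_k(z)\bigr)^2=1-2z+\bigl(1-2^{1-k}\bigr)S_{2k}(z^2).
\]
\end{lemma}

\begin{proof}
A shape is a leaf, an unordered pair of distinct shapes, or a pair of equal shapes. By~\eqref{wrec}, these three cases give
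\[
S_k(z)=z+\tfrac12\bigl(S_k(z)^2-S_{2k}(z^2)\bigr)+2^{-k}S_{2k}(z^2),
\]
which rearranges to the claim.
\end{proof}

Taking $k=1$ and $k=2$, and square roots with constant term~$1$, we get
\begin{equation}\label{S12}
S_1(z)=1-\sqrt{1-2z},\qquad S_2(z)=1-\sqrt{D(z)},
\end{equation}
where
\[
D(z):=1-2z+\tfrac12 S_4(z^2).
\]
We write the binomial series as
\begin{equation}\label{gam}
\sqrt{1-z}=-\sum_{n\ge0}\gamma_nz^n,\qquad
\gamma_n=\frac{1}{(2n-1)4^n}\binom{2n}{n}.
\end{equation}
Thus $|\gamma_n|\le1$, and $[z^n]S_1(z)=2^n\gamma_n$ for $n\ge1$.

\section{Isomorphism: a Factorization Argument}\label{fac-sec}

We first find a change of \emph{sign} of~$D$, then remove the resulting zero by a \emph{division}. What is left has a square root with geometrically small coefficients.

\subsection{Sign}
It is enough to compare $S_4$ with the explicit series~$S_1$. (A termwise comparison with an algebraic series is also used by Olsson~\cite[\S4.1]{Olsson22}, within a singularity analysis of unary-binary trees.)

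\begin{lemma}\label{sign-lem}
The series $D$ converges at $2/3$, and $D(2/3)<0$.
\end{lemma}

\begin{proof}
All weights are at most~$1$, and the shape with two leaves has weight~$\frac12$. So $S_4(\frac49)<S_1(\frac49)=\frac23$, and $D(\frac23)<1-\frac43+\frac13=0$.
\end{proof}

The function $D$ is continuous and convex on $[0,\frac23]$, with $D(0)=1$. It therefore has exactly one zero in this interval, which we call~$\rho$. We set $r:=2/(3\rho)$, so that $r>1$.

\subsection{Division}
The next step uses tail sums, as is customary with probability generating functions~\cite[\S XI.1]{Feller68}. It may be seen as a real-variable form of Pellet's theorem on polynomials with one dominant term~\cite[\S28]{Marden66}.

\begin{lemma}\label{div-lem}
There is a real series $h(z)=\sum_{k\ge0}h_kz^k$, with $h_0=1$, such that
\begin{equation}\label{fac}
D(\rho z)=(1-z)\,h(z)^2,\qquad h_k=O(r^{-k}),\qquad h(1)>0.
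\end{equation}
\end{lemma}

\begin{proof}
Write $D(\rho z)=\sum_j d_jz^j$. Then $d_0=1$, $d_j\ge0$ for $j\ge2$, and $\sum_jd_j=0$. The coefficient of $z^k$ in $D(\rho z)/(1-z)$ is $d_0+\dots+d_k=-\sum_{j>k}d_j$, whence
\[
\frac{D(\rho z)}{1-z}=1-Q(z),\qquad
Q(z):=\sum_{j\ge2}d_j\,(z+z^2+\dots+z^{j-1}).
\]
The series $Q$ has nonnegative coefficients, and it converges at~$r$ because $r+\dots+r^{j-1}<r^j/(r-1)$. At $z=r$, the numerator and the denominator on the left are both negative, so $Q(r)<1$. Consequently, $h:=\sqrt{1-Q}=-\sum_{m\ge0}\gamma_mQ^m$ satisfies
\[
\sum_{k\ge0}|h_k|r^k\le\sum_{m\ge0}Q(r)^m<\infty .
\]
Finally, $Q(1)\le Q(r)<1$ gives $h(1)=\sqrt{1-Q(1)}>0$.
\end{proof}

\subsection{The expansion of $p_n$}
By~\eqref{S12} and~\eqref{fac}, we have $S_2(\rho z)=1-h(z)\sqrt{1-z}$. Hence~\eqref{pn} becomes the exact formula
\begin{equation}\label{exact}
p_n=\frac{1}{(4\rho)^n\,\gamma_n^2}\sum_{k=0}^n h_k\gamma_{n-k}\qquad(n\ge1).
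\end{equation}
It remains to expand the sum term by term. This way of handling a convolution is classical; see Bender~\cite{Bender74}, and the proof of Darboux's lemma by Knuth and Wilf~\cite{KnWi89}.

\begin{theorem}\label{main-thm}
There are computable constants $a>0$, $b$, $c_1,c_2,\dots$ such that, for every fixed $m\ge1$,
\[
p_n=a\,b^{-n}n^{3/2}\Biggl(1+\sum_{j=1}^{m-1}\frac{c_j}{n^j}+O\bigl(n^{-m}\bigr)\Biggr).
\]
In terms of the zero $\rho$ of $D$ in $[0,\frac23]$,
\begin{equation}\label{consts}
b=4\rho,\qquad a=2\sqrt{-\pi\rho D'(\rho)},\qquad
c_1=\frac38\left(\frac{\rho D''(\rho)}{D'(\rho)}-1\right).
\end{equation}
\end{theorem}

\begin{proof}
Stirling's series, applied to~\eqref{gam}, gives rational numbers $e_0=1$, $e_1=\frac38$, $e_2,\dots$ such that
\begin{equation}\label{stir}
2\sqrt\pi\,\gamma_n=\sum_{i<m}e_i\,n^{-3/2-i}+O\bigl(n^{-3/2-m}\bigr).
\end{equation}
For $0\le k\le n/2$, replace $n$ by $n-k=n(1-k/n)$, and expand each factor $(1-k/n)^{-3/2-i}$ by Taylor's formula with remainder $O((k/n)^{m-i})$. Uniformly in this range, we obtain
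\[
2\sqrt\pi\,n^{3/2}\gamma_{n-k}=\sum_{j<m}\frac{P_j(k)}{n^j}+O\left(\frac{(1+k)^m}{n^m}\right),
\]
where $P_j$ is a rational polynomial of degree at most~$j$, with $P_0=1$ and $P_1(k)=\frac38+\frac32k$. Multiply by $h_k$ and sum over $k\le n/2$. Since $h_k=O(r^{-k})$, the series $\sum_k|h_k|(1+k)^m$ converges. For the same reason, the terms with $k>n/2$ make an exponentially small contribution to both $\sum_{k\le n}h_k\gamma_{n-k}$ and $\sum_kh_kP_j(k)$. Thus
\[
2\sqrt\pi\,n^{3/2}\sum_{k=0}^nh_k\gamma_{n-k}=\sum_{j<m}\frac{A_j}{n^j}+O\bigl(n^{-m}\bigr),
\qquad A_j:=\sum_{k\ge0}h_kP_j(k).
\]
Here $A_0=h(1)>0$ and $A_1=\frac38h(1)+\frac32h'(1)$. By~\eqref{stir}, there is also a complete expansion $\gamma_n^{-2}\sim4\pi n^3(1-\frac{3}{4n}+\cdots)$. Substituting both into~\eqref{exact} yields the expansion of~$p_n$, with
\[
b=4\rho,\qquad a=2\sqrt\pi\,h(1),\qquad c_1=\frac{3h'(1)}{2h(1)}-\frac38 .
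\]

Differentiating~\eqref{fac} at $z=1$ gives $\rho D'(\rho)=-h(1)^2$ and $\rho^2D''(\rho)=-4h(1)h'(1)$, whence~\eqref{consts}. Further differentiations express every $h^{(j)}(1)$, hence every $A_j$ and~$c_j$, through $\rho$ and the derivatives of $D$ at~$\rho$. These can be computed to any accuracy: $\rho<\frac23$ is a simple zero, and each $[z^n]D(z)$ is an explicit rational number, which for $n\ge2$ lies between $0$ and $(3/2)^n$ by the proof of Lemma~\ref{sign-lem}.
\end{proof}

\section{Values of the Constants}\label{num-sec}

The proof of Theorem~\ref{main-thm} involved no numerical work. To obtain decimal values, one more use of Lemma~\ref{eq-lem} reduces matters to evaluating a rational function.

\begin{proposition}\label{num-prop}
One has $0.5899183<\rho<0.5899185$, and
\[
b=2.35967\cdots,\qquad 3.17469<a<3.17471,\qquad -0.6048<c_1<-0.6046.
\]
\end{proposition}

\begin{proof}
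On $[0,\frac23]$ we have $S_4(z^2)<1$, so Lemma~\ref{eq-lem} with $k=4$ gives
\begin{equation}\label{DE}
2D(z)=3-4z-\sqrt{E(z)},\qquad E(z):=1-2z^2+\tfrac78S_8(z^4).
\end{equation}
For each $n\ge2$, exactly one shape of size~$n$, the comb, has a single pair of sibling leaves, and its weight is~$\frac12$. Any other shape has at least two such pairs. It thus has size $n\ge4$ and weight $w\le\frac14$, so that $w^8\le4^{-7}w$. The weights of size~$n$ add up to $2^n\gamma_n\le2^n$. Hence $E=E_0+\varepsilon$, where
\[
E_0(z):=1-2z^2+\frac78z^4+\frac{7z^8}{2048(1-z^4)}
\]
and the coefficients of $\varepsilon$ lie between $0$ and those of $4^{-7}(2z^4)^4/(1-2z^4)$. Evaluating this majorant and its first two derivatives at $0.59$ shows that, on $[0,0.59]$,
\[
0\le\varepsilon<3\cdot10^{-7},\qquad 0\le\varepsilon'<10^{-5},\qquad 0\le\varepsilon''<3\cdot10^{-4}.
\]

By~\eqref{DE}, $D(z)$ has the sign of $(3-4z)^2-E_0(z)-\varepsilon(z)$. The bounds on $\rho$ then follow from these values, rounded to eight places:
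\[
\begin{array}{c|cc}
z & (3-4z)^2 & E_0(z)\\ \hline
0.5899183 & 0.41001841 & 0.41001803\\
0.5899185 & 0.41001739 & 0.41001770
\end{array}
\]
Between the two points, $E_0'=-1.640318\cdots$ and $E_0''=-0.33496\cdots$. With $\sigma:=3-4\rho=\sqrt{E(\rho)}$, differentiation of~\eqref{DE} gives
\begin{align*}
D'(\rho)&=-2-\frac{E'(\rho)}{4\sigma}\in(-1.359582,\,-1.359576),\\
D''(\rho)&=\frac{E'(\rho)^2}{8\sigma^3}-\frac{E''(\rho)}{4\sigma}\in(1.4116,\,1.4119).
\end{align*}
Substitution into~\eqref{consts} completes the proof.
\end{proof}

These bounds exclude the values $a=3.17508\cdots$ and $c_1\approx-0.626$ of~\cite{BoFl09}, the second of which was offered only as an estimate from small~$n$. They also exclude the value $\rho=0.5899182714\cdots$ printed there, which is what one obtains by truncating $D$ after the term in~$z^{24}$. The correction to $a$ can be cross-checked without~\eqref{DE}. With $g_n:=[z^n]S_4(z)$, formula~\eqref{consts} reads
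\[
a^2=4\pi\Bigl(2\rho-\sum_{n\ge1}ng_n\rho^{2n}\Bigr).
\]
All $g_n$ are positive, and the first eight, rounded down, are
\[
1,\quad 0.0625,\quad 0.0625,\quad 0.0627,\quad 0.0666,\quad 0.0708,\quad 0.0789,\quad 0.0877.
\]
These terms alone force $a<3.175$, with either value of~$\rho$.

To sum up, B\'ona and Flajolet point out that $S_2$ depends negatively on~$S_4$, and that this makes the problem harder than Otter's. In the present argument the same sign is an advantage. It leaves $D$ with a single negative coefficient, so that one negative value of $D$ determines the form of the entire expansion.

\end{document}
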